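\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{{\mathbb S^{n-1}}}
\newcommand{\Rad}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Aleksandrov's theorem and the Gaussian measure]{Aleksandrov's projection theorem fails for the Gaussian measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20; Secondary: 44A12}

\begin{abstract}
By Aleksandrov's theorem, a symmetric convex body is determined by the volumes of its hyperplane projections. The analogous statement for central sections survives when volume is replaced by any measure with a positive even continuous density. We show that for projections it fails already for the Gaussian measure. In every dimension $n\geq 3$ there are arbitrarily large finite collections of smooth symmetric convex bodies which have pairwise different Gaussian measures, but whose projections onto each hyperplane have the same Gaussian measure. All of them are projection bodies, so the Petty--Schneider theorem on Shephard's problem fails too. The same holds for a class of rotation invariant densities which includes $e^{-|x|^p}$ for all $p>0$.

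In contrast, if projections are measured by the weighted projection functions of Livshyts, then Shephard's problem has its classical answer for every continuous log-concave density positive at the origin. This answers a question of Livshyts.
\end{abstract}
\maketitle

\section{Introduction}

The space $\R^n$ carries the scalar product $\langle\cdot,\cdot\rangle$ and the norm $|\cdot|$, and $\sfe$ is its unit sphere. We also write $|\cdot|$ for volume in the appropriate dimension. A convex body is a compact convex set with interior points, and it is symmetric if $K=-K$. We call it \emph{smooth} if its boundary is of class $C^\infty$ and has positive curvature. For $\theta\in\sfe$, the orthogonal projection of $K$ onto the hyperplane $\theta^\perp$ is denoted by $K|\theta^\perp$. The standard Gaussian measure on a $k$-dimensional Euclidean space is denoted by $\gamma_k$.

Two classical results describe what the numbers $|K|\theta^\perp|$ say about a symmetric convex body $K$. Aleksandrov \cite{A} proved that they determine $K$. Petty \cite{P} and Schneider \cite{Sc} solved Shephard's problem: if $|K|\theta^\perp|\leq |L|\theta^\perp|$ for all $\theta$ and $L$ is a projection body, then $|K|\leq|L|$, and for $n\geq 3$ the assumption on $L$ cannot be dropped. See Gardner \cite{G} for a full account.

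For central sections, the corresponding results are the Funk--Minkowski theorem and the solution of the Busemann--Petty problem. Zvavitch \cite{Z} discovered that both remain the same when volume is replaced by an arbitrary measure with a positive even continuous density. A large theory of sections for measures has grown out of this; see the survey \cite{GKZ} and the recent paper \cite{KZ}. Whether the theory of projections extends in the same way was recorded as an open question by Koldobsky \cite[Section 4]{K}.

The difficulty is that Cauchy's projection formula is not available for a general measure. Livshyts \cite{L} went around it by taking a weighted Cauchy formula as a definition. She extended the theorems of Minkowski, of Aleksandrov, and of Petty and Schneider to densities with positive degrees of homogeneity and concavity. Her approach was developed by Hosle \cite{Ho}, by Langharst, Roysdon and Zvavitch \cite{LRZ}, and by Kryvonos and Langharst \cite{KL}. These results concern weighted surface area measures rather than the measures of the projections themselves, and they leave open the most direct question: \emph{is a symmetric convex body determined by the Gaussian measures of its hyperplane projections?}

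In the plane the answer is yes, because the data determine the widths. In higher dimensions there is no cheap counterexample, such as a pair of balls, because the data are strictly monotone under inclusion. We show that the answer is nevertheless negative.

\begin{theorem}\label{main}
Let $n\geq 3$ and $m\geq 1$. There exist smooth symmetric convex bodies $K_0,\dots,K_m$ in $\R^n$, all of them projection bodies, such that for every $\theta\in\sfe$
$$\gamma_{n-1}(K_0|\theta^\perp)=\gamma_{n-1}(K_1|\theta^\perp)=\dots=\gamma_{n-1}(K_m|\theta^\perp),$$
while $\gamma_n(K_0)<\gamma_n(K_1)<\dots<\gamma_n(K_m)$.
\end{theorem}

In particular, the bodies are pairwise non-congruent. After shrinking $K_m$ slightly, we obtain a body whose projections all have strictly smaller Gaussian measure than those of $K_0$, but whose own Gaussian measure is larger. So the Gaussian Shephard problem has a negative answer even when both bodies are projection bodies.

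The phenomenon is not special to the Gaussian measure. Let $V$ be continuous on $[0,\infty)$ and infinitely differentiable on $(0,\infty)$, and suppose that as $\rho\to\infty$,
\begin{equation}\label{V}
\rho V'(\rho)\to\infty,\qquad V^{(j)}(\rho)=O\big(\rho^{1-j}V'(\rho)\big)\quad\text{for each } j\geq 2.
\end{equation}
For example, $V(\rho)=c\rho^p$ with $c,p>0$ satisfies (\ref{V}). Theorem \ref{main} is a particular case of the following.

\begin{theorem}\label{general}
Let $n\geq 3$ and $m\geq 1$, and let $\mu$ be the measure with density $g(x)=e^{-V(|x|)}$, where $V$ satisfies (\ref{V}). For every sufficiently large $R$ there exist smooth projection bodies $K_0,\dots,K_m$ such that for every $\theta\in\sfe$
$$\int_{K_0|\theta^\perp}g=\int_{K_1|\theta^\perp}g=\dots=\int_{K_m|\theta^\perp}g,$$
while $\mu(K_0)<\dots<\mu(K_m)$. They can be chosen so that the support functions of $R^{-1}K_i$ tend to $1$ in $C^\infty(\sfe)$ as $R\to\infty$.
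\end{theorem}

Thus a theory of projections for measures has to be based on different data, such as those of \cite{L}. We recall the definition. Here $\nu_K$ is the Gauss map of $K$.

\begin{definition}[Livshyts]
For a measure $\mu$ with continuous density $g$ and a convex body $K$, let
$$p_{\mu,K}(\theta,t)=\frac n2\int_{\partial(tK)}|\langle\theta,\nu_{tK}(x)\rangle|\,g(x)\,dx,\qquad \theta\in\sfe,\ t\in(0,1].$$
\end{definition}

For Lebesgue measure this is $nt^{n-1}|K|\theta^\perp|$. Livshyts \cite[Remark 6.3]{L} suggested that a comparison of these functions might imply a comparison of measures under concavity assumptions alone. We confirm this.

\begin{theorem}\label{positive}
Let $\mu$ be a measure on $\R^n$, $n\geq 2$, with a continuous log-concave density $g$ such that $g(0)>0$. Let $K$ be a symmetric convex body and $L$ a projection body. If
$$p_{\mu,K}(\theta,t)\leq p_{\mu,L}(\theta,t)\qquad\text{for all }\theta\in\sfe,\ t\in(0,1],$$
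then $\mu(K)\leq\mu(L)$, with equality only if $K=L$. For $n\geq 3$ and every such $\mu$, the implication fails for general symmetric $L$.
\end{theorem}

The proof of Theorem \ref{positive} is short, and most of the paper is devoted to Theorem \ref{general}. Let us describe the idea. Near the body with support function $R+f$, where $R$ is large, the linearization of the Gaussian projection data is essentially the weighted Radon transform
\begin{equation}\label{model}
\psi\mapsto\int_{\sfe\cap\theta^\perp}e^{\langle\nabla f(u),\theta\rangle^2/2}\,\psi(u)\,du.
\end{equation}
Radon transforms with general positive weights can have a kernel. The weights in (\ref{model}) are very special, since they depend on a single function $f$. However, if $\nabla f$ oscillates on many separated scales, then (\ref{model}) imitates the transform with an arbitrary positive weight. The imitation takes place only in the strong operator topology, which in general does not preserve kernels. We show that a suitable stable kind of kernel is preserved, provided the oscillations are introduced in small steps. The Nash--Moser and Brouwer theorems then turn this kernel into exact solutions of the nonlinear problem.

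Several ingredients have well known sources. The microlocal treatment of weighted Radon transforms goes back to Guillemin and to Quinto \cite{Q}, and a non-injective transform with a positive smooth weight was constructed in the plane by Boman \cite{B}. Iterated laminates come from homogenization and convex integration; see Tartar \cite{Tar} and M\"uller, \v Sver\'ak \cite{MS}. The Nash--Moser method was combined with the spherical Radon transform by Guillemin \cite{Gu} and by Ambrozio, Marques and Neves \cite{AMN}.

Section 2 contains the preliminaries. In Section 3 we study weighted Radon transforms and introduce stably singular families of weights. In Section 4 we find such a family among the weights in (\ref{model}). Theorem \ref{general} is proved in Section 5, and Theorem \ref{positive} in Section 6. The hypotheses of the Nash--Moser theorem are verified in the Appendix.

\section{Preliminaries}

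Except in Section 6, we assume that $n\geq 3$ and that $\mu$, $g$ are as in Theorem \ref{general}. We write $S_\theta=\sfe\cap\theta^\perp$, and $\nabla$ stands for the spherical gradient. The spaces of even functions on $\sfe$ are denoted by $L^2_e$, $C_e^\infty$ and $H^s_e$ (Sobolev spaces, with norm $\|\cdot\|_s$). Thus $\|\cdot\|_0$ is the $L^2$ norm.

\subsection{Smooth bodies and first variations}
Our reference for convex bodies is Schneider \cite{book}. Let $\mathcal H$ be the set of positive $h\in C_e^\infty$ such that $Q_h=\nabla^2h+hI$ is positive definite. This is an open subset of $C_e^\infty$. Each $h\in\mathcal H$ is the support function of a smooth symmetric convex body $K_h$, whose boundary point with normal $u$ is $x_h(u)=h(u)u+\nabla h(u)$. We have
\begin{equation}\label{meas}
\mu(K_h)=\int_{\sfe}h\det Q_h\int_0^1s^{n-1}g(sx_h)\,ds\,du,
\end{equation}
and the derivative of this expression in a direction $\phi\in C_e^\infty$ equals $\int\phi\,g(x_h)\det Q_h\,du$; see \cite[Section 3.1]{L}.

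The support function of $K_h|\theta^\perp$ is the restriction of $h$ to $S_\theta$. At $u\in S_\theta$, the boundary point of this projection is $x_h-\langle\nabla h,\theta\rangle\theta$, and its curvature function is the minor $\det Q_h\,\langle Q_h^{-1}\theta,\theta\rangle$. Put $G(h)(\theta)=\int_{K_h|\theta^\perp}g$ and
\begin{equation}\label{wh}
\begin{aligned}
w_h(u,\theta)&=g\big(x_h-\langle\nabla h,\theta\rangle\theta\big)\det Q_h\,\langle Q_h^{-1}\theta,\theta\rangle\qquad(\theta\in S_u),\\
w_h(u,0)&=g(x_h)\det Q_h .
\end{aligned}
\end{equation}
The first variation formula, applied in $\theta^\perp$ and in $\R^n$, gives
\begin{equation}\label{var}
\begin{aligned}
\frac{d}{ds}\Big|_{s=0}G(h+s\phi)(\theta)&=\int_{S_\theta}w_h(u,\theta)\phi(u)\,du,\\
\frac{d}{ds}\Big|_{s=0}\mu(K_{h+s\phi})&=\int_{\sfe}w_h(u,0)\phi(u)\,du.
\end{aligned}
\end{equation}

\subsection{The spherical Radon transform}
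The transform $\Rad\psi(\theta)=\int_{S_\theta}\psi$ multiplies spherical harmonics of even degree $d$ by
$$c_n(-1)^{d/2}\,\Gamma\Big(\frac{d+1}2\Big)\Big/\Gamma\Big(\frac{d+n-1}2\Big).$$
Hence it is an isomorphism of $H^s_e$ onto $H_e^{s+(n-2)/2}$. We identify a function with the operator of multiplication by it, and for $b\in C_e^\infty$ we set $B_b=\Rad^{-1}b\,\Rad$. Then $B_bB_{b'}=B_{bb'}$, and the norm of $B_b$ on $L^2_e$ is at most $C\|b\|_{C^n}$.

Let $\mathcal N=\sqrt{-\Delta+(n-2)^2/4}-(n-2)/2$. This operator multiplies harmonics of degree $d$ by $d$. On even functions, $\Rad$ is the product of $e^{i\pi\mathcal N/2}$ and an elliptic pseudodifferential operator. In time $\pm\pi/2$ the unit speed geodesic flow moves $(u,\xi)$ to a covector over the point $\pm\xi/|\xi|$. By Egorov's theorem, $B_b$ is therefore the restriction to even functions of a pseudodifferential operator of order zero with principal symbol $b(\xi/|\xi|)$; see Taylor \cite[Chapters VIII and XII]{T}. We need only two standard consequences.

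\smallskip
\noindent(P1) For every continuous even $\alpha$, the commutator $[B_b,\alpha]$ is compact on $L^2_e$.

\smallskip
\noindent(P2) If $\varphi\in C_e^\infty$ is real and $\psi\in L_e^2$ vanishes on $\{\nabla\varphi=0\}$, then
$$\big\|B_b(e^{ik\varphi}\psi)-b(\nabla\varphi/|\nabla\varphi|)\,e^{ik\varphi}\psi\big\|_0\to0\qquad\text{as }|k|\to\infty.$$

For smooth $\alpha$, and for smooth $\psi$ supported in $\{\nabla\varphi\ne0\}$, these are part of the symbolic calculus. The general cases follow by density.

\subsection{Projection bodies}\label{zon}
A symmetric convex body $L$ is a projection body exactly when $h_L(u)=\int_{\sfe}|\langle u,\theta\rangle|\,d\eta(\theta)$ for a non-negative measure $\eta$. The cosine transform is an automorphism of $C^\infty_e$ which maps positive constants to positive constants. Hence $K_h$ is a projection body whenever $h/R$ lies in a certain neighborhood of $1$ in $C_e^\infty$ for some $R>0$.

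\section{Weighted Radon transforms}

\subsection{Weights}
For a function $F$ on $S_u\cup\{0\}$ let $|F|_r=|F(0)|+\|F\|_{C^r(S_u)}$, where $r=4n$ is fixed from now on.

\begin{definition}
A \textbf{weight} is a function $w(u,\theta)$, defined for $u\in\sfe$ and $\theta\in S_u\cup\{0\}$, which is even in each variable and jointly continuous together with its derivatives in $\theta\in S_u$ up to order $r$. The weights form a Banach space $\W$ with the norm $\|w\|=\max_u|w(u,\cdot)|_r$. For $w\in\W$ we put
$$T_w\psi(\theta)=\int_{S_\theta}w(u,\theta)\psi(u)\,du,\qquad A_w=\Rad^{-1}T_w.$$
\end{definition}

The values $w(u,0)$ do not enter $T_w$. As in (\ref{var}), they keep track of the measure of the body itself. It is essential that the norm of $\W$ involves no derivatives in $u$. Note that $A_1=I$.

\begin{lemma}\label{calc}
\emph{(i)} The norm of $A_w$ on $L^2_e$ is at most $C_0\|w\|$, where $C_0$ depends only on $n$.

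\emph{(ii)} For each $a\in\W$, the set $\{(A_{aw}-A_aA_w)\psi:\ \|w\|\leq1,\ \|\psi\|_0\leq1\}$ is relatively compact in $L^2_e$.

\emph{(iii)} If $w>0$, then $A_w$ is a Fredholm operator of index zero.
\end{lemma}

\begin{proof}
Fix an even smooth cutoff $\chi$ supported in $(-\frac12,\frac12)$ with $\chi(0)=1$. Extend $w$ to $\sfe\times\sfe$ as $\chi(\langle u,\theta\rangle)\,w(u,\theta'/|\theta'|)$, where $\theta'=\theta-\langle\theta,u\rangle u$. Expand the extension as $\sum_j\omega_j(u)Y_j(\theta)$, where $(Y_j)$ is an orthonormal basis of even spherical harmonics of degrees $d_j$. The coefficients are even and continuous, and $\|\omega_j\|_\infty\leq C(1+d_j)^{-4n}\|w\|$. Also $\|Y_j\|_{C^n}\leq C(1+d_j)^{2n}$. With $B_j=B_{Y_j}$ we obtain
\begin{equation}\label{series}
A_w=\sum_jB_j\omega_j,\qquad\|B_j\|\,\|\omega_j\|_\infty\leq C(1+d_j)^{-2n}\|w\|.
\end{equation}
There are $O(d^{n-2})$ harmonics of degree $d$, so these bounds are summable. This proves (i).

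If $\alpha_i$ are the coefficients of $a$, then
$$A_{aw}-A_aA_w=\sum_{i,j}B_i[B_j,\alpha_i]\,\omega_j.$$
The operators $B_i[B_j,\alpha_i]$ are compact by (P1) and do not depend on $w$. By (\ref{series}), the series converges uniformly for $\|w\|\leq1$. This gives (ii).

By (ii), $A_{1/w}$ is an inverse of $A_w$ modulo compact operators. The positive weights form a convex set containing $1$, so the index is zero.
\end{proof}

\subsection{Stably singular families}
We first construct a positive weight whose transform has a large kernel.

\begin{lemma}\label{boman}
There exist a smooth positive weight $w^0$ and functions $\psi_1,\dots,\psi_m\in C_e^\infty$, linearly independent on every $S_\theta$, such that $T_{w^0}\psi_i=0$ and $\int\psi_i(u)w^0(u,0)\,du=i$ for $i=1,\dots,m$.
\end{lemma}

\begin{proof}
The function $q(u)=u_1^2+u_2^4$ is non-constant on every $S_\theta$. Indeed, $S_\theta$ contains a great circle on which $u_1$ and $u_2$ do not both vanish identically. On this circle $q$ has a non-zero harmonic of order four if $u_2\not\equiv0$, and of order two otherwise. By compactness there is $\nu>0$ such that $\nu q$ takes all values modulo $2\pi$ on every $S_\theta$. Let $\psi_j=\cos(j\nu q)$. Every non-trivial linear combination of these functions takes both signs on every $S_\theta$.

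Consequently, the function $\zeta\mapsto\int_{S_\theta}\exp(\sum\zeta_j\psi_j)$ on $\R^m$ has positive definite Hessian and tends to infinity at infinity. Its minimizer $\zeta(\theta)$ is smooth and even in $\theta$. Put $w^0(u,\theta)=\exp(\sum\zeta_j(\theta)\psi_j(u))$ for $\theta\in S_u$. The gradient vanishes at the minimizer, which means that $T_{w^0}\psi_j=0$.

Finally, choose a smooth positive even $w^0(u,0)$ with $\int\psi_1w^0(u,0)\,du\neq0$. A change of basis in the span of the $\psi_j$ produces the required values of the integrals.
\end{proof}

Let $N=\dim\ker A_{w^0}$. Choose $b_1,\dots,b_N\in C_e^\infty$ spanning a complement of the range of $A_{w^0}$. Choose $a_1=1$ and $a_2,\dots,a_N\in C_e^\infty$ so that the functionals $\psi\mapsto\int a_j\psi\,w^0(u,0)\,du$ form a basis of the dual of $\ker A_{w^0}$. Let $\xi_i\in\R^N$ be the vector of their values at $\psi_i$; its first coordinate is $i$. These data are fixed for the rest of the paper.

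For a weight $w$, define an operator on $L^2_e\times\R^N$ by
$$\A_w(\psi,\lambda)=\Big(A_w\psi-\sum_{j=1}^N\lambda_jb_j,\ \Big(\int_{\sfe}a_j\psi\,w(u,0)\,du\Big)_{j=1}^N\Big).$$
If $w>0$, it is Fredholm of index zero. By our choices $\A_{w^0}$ is injective, hence invertible. Whenever $\A_w$ is invertible, let $\Lambda(w)\in(\R^N)^m$ be the list of the $\lambda$-components of $\A_w^{-1}(0,\xi_i)$, $i=1,\dots,m$. If $\Lambda(w)=0$, then the kernel of $T_w$ has dimension at least $m$.

Let $D$ be the closed unit ball of $(\R^N)^m$. A \emph{family} is a continuous map $t\mapsto w_t$ from $D$ to $\W$. Families are given the uniform norm.

\begin{definition}
A family of positive weights is \textbf{stably singular} if $\A_{w_t}$ is invertible for every $t\in D$, and $\langle\Lambda(w_t),t\rangle>0$ for every $t\in\partial D$.
\end{definition}

By Brouwer's theorem, such a family contains a weight with $\Lambda(w_t)=0$.

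\begin{lemma}\label{stable}
Stably singular families form an open set, which contains a family smooth in $(t,u,\theta)$. This set is invariant under multiplication by a positive continuous function $c(t,u)$ which is even in $u$. It is also invariant under multiplication of the values at $\theta=0$ alone by a positive constant.
\end{lemma}

\begin{proof}
Openness follows from Lemma \ref{calc}(i). The first operation does not change $\Lambda$, because $\A_{cw}(\psi,\lambda)=\A_w(c\psi,\lambda)$. The second one divides $\Lambda$ by the constant.

Let $(\Gamma^{il}(\theta))$ be the inverse of the Gram matrix $(\int_{S_\theta}\psi_i\psi_l)$. For $t=(t_{ij})\in D$ put $w_t(u,0)=w^0(u,0)$ and
$$w_t(u,\theta)=w^0(u,\theta)+\delta\sum_{i,j,l}t_{ij}\,\Rad b_j(\theta)\,\Gamma^{il}(\theta)\,\psi_l(u)\qquad(\theta\in S_u).$$
For small $\delta>0$ these weights are positive and the operators $\A_{w_t}$ are invertible. Moreover, $A_{w_t}\psi_i=\delta\sum_jt_{ij}b_j$, so $\Lambda(w_t)=\delta t$.
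\end{proof}

\section{Stably singular families of Gaussian type}

For $p\in u^\perp$, let $E(p)$ be the function $\theta\mapsto e^{\langle p,\theta\rangle^2/2}$ on $S_u\cup\{0\}$. The goal of this section is the following theorem, which is the main step of the paper.

\begin{theorem}\label{gauss}
There exists a smooth function $f(t,u)$ on $(\R^N)^m\times\sfe$, even in $u$, such that the family $E(\nabla f(t,u))$ is stably singular.
\end{theorem}

In this section we write $y=(t,u)\in D\times\sfe$. Gradients and parity refer to the variable $u$. For a family $w$, the function $w_t(u,\cdot)$ is denoted by $w(y)$, and its value at $\theta$ by $w(y;\theta)$. With a vector $z\in\sfe$ we associate
\begin{equation}\label{phase}
\varphi(u)=\langle u,z\rangle^2,\qquad U=\{|\nabla\varphi|\geq\tfrac12\},\qquad e=\frac{\nabla\varphi}{\max(|\nabla\varphi|,\frac12)}.
\end{equation}
The tangent field $e$ is continuous and odd, and it has unit length on $U$. In Subsections 4.1 and 4.2 the vector $z$ is fixed.

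\subsection{One oscillation}
The smallness required in the next lemma depends only on the dimension, and not on the norm of $\A_{w_t}^{-1}$. This will allow us to apply it any number of times.

\begin{lemma}\label{osc}
Let $w$ be a stably singular family. Let $\Omega(y,\sigma)$ be a family depending continuously and $2\pi$-periodically on $\sigma\in\R$, whose mean over $\sigma$ is $w(y)$. Assume that $\Omega>0$ and that for all $\sigma$:

\emph{(a)} $\Omega(y,\sigma)=w(y)$ if $u\notin U$;

\emph{(b)} $\Omega(y,\sigma;e(u))=w(y;e(u))$ if $u\in U$;

\emph{(c)} $|\Omega(y,\sigma)/w(y)-1|_r\leq1/(4C_0)$ for all $y$.

\noindent If $w^k$ are families with $\max_y|w^k(y)-\Omega(y,k\varphi(u))|_r\to0$, then $w^k$ is stably singular for all large $k$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $\sigma\mapsto d(u,\sigma;\theta)$ be a continuous $2\pi$-periodic map into $\W$ with mean zero. Suppose that $d$ vanishes for $u\notin U$, and also for $u\in U$, $\theta=e(u)$. We claim that the weights $d^k(u,\theta)=d(u,k\varphi(u);\theta)$ satisfy
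\begin{equation}\label{strong}
\|A_{d^k}\psi\|_0\to0,\qquad\int\psi\,d^k(u,0)\,du\to0\qquad\text{for every }\psi\in L_e^2.
\end{equation}
By Fej\'er's theorem and Lemma \ref{calc}(i), it suffices to treat one Fourier mode $\hat d(u,\theta)e^{il\sigma}$ with $l\neq0$. The coefficient $\hat d$ has the same vanishing properties as $d$, so we may assume that $\psi=0$ outside $U$. By (\ref{series}) and (P2),
$$A_{\hat d}(e^{ilk\varphi}\psi)=\hat d(u,e(u))\,e^{ilk\varphi}\psi+o(1)=o(1)\quad\text{in }L^2.$$
The second assertion in (\ref{strong}) is the Riemann--Lebesgue lemma.

Now take any sequence of indices $k\to\infty$ and points $t_k\to t$ in $D$. By compactness of $D$, it is enough to show that for $v_k=w^k_{t_k}$ the operators $\A_{v_k}$ are eventually invertible and $\Lambda(v_k)\to\Lambda(w_t)$.

The weight $v_k$ differs from $\Omega((t,u),k\varphi(u))$ by $o(1)$ in $\W$. In particular it is eventually positive. We apply (\ref{strong}) to $\Omega-w$ and to $\Omega/w-1$, at the parameter $t$, and obtain
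$$\A_{v_k}\to\A_{w_t}\quad\text{and}\quad P_k:=A_{v_k/w_t}\to I\quad\text{strongly.}$$
Furthermore, (c) gives $\|P_k-I\|\leq\frac12$ for large $k$.

We claim that the operators $\A_{v_k}$ are eventually bounded below, uniformly in $k$. If not, then along a subsequence there are unit vectors $(\phi_k,\lambda^k)$ with $\A_{v_k}(\phi_k,\lambda^k)\to0$, and we may assume $\lambda^k\to\lambda$. Then $A_{v_k}\phi_k$ converges. By Lemma \ref{calc}(ii) with $a=1/w_t$, the sequence $P_k\phi_k$ is relatively compact, so we may assume $P_k\phi_k\to\phi$. Hence
$$\|\phi_k-\phi\|_0\leq2\|P_k\phi_k-P_k\phi\|_0\to0.$$
So $(\phi,\lambda)$ is a unit vector in the kernel of $\A_{w_t}$, a contradiction.

Since their index is zero, the operators $\A_{v_k}$ are eventually invertible, with uniformly bounded inverses. The identity $\A_{v_k}^{-1}-\A_{w_t}^{-1}=\A_{v_k}^{-1}(\A_{w_t}-\A_{v_k})\A_{w_t}^{-1}$ shows that the inverses converge strongly. Therefore $\Lambda(v_k)\to\Lambda(w_t)$.
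\end{proof}

\subsection{Splitting the gradient}

\begin{definition}
An \textbf{integrand} assigns to $y=(t,u)$ and $p\in u^\perp$ a positive even function $W(y,p)$ on $S_u\cup\{0\}$. We require that it is jointly continuous together with its $\theta$-derivatives up to order $r$, and invariant under $(u,p)\mapsto(-u,-p)$. We also require that for bounded $p$ it is Lipschitz in $p$ with respect to $|\cdot|_r$, uniformly in $y$. The integrand is \textbf{good} if the family $W(y,\nabla f(y))$ is stably singular for some smooth even $f$.
\end{definition}

Theorem \ref{gauss} says that the integrand $E$ is good. By Lemma \ref{stable}, a positive factor independent of $\theta$ does not affect goodness.

\begin{lemma}\label{split}
Let $W$ be an integrand with $W(y,p;e(u))=1$ for all $u\in U$ and all $t,p$. Let $\tau(y)$ be continuous and even, and put $v(y)=\tau(y)e(u)$. Let $\kappa(y,p)\in[0,1]$ be continuous, uniformly Lipschitz in $p$, invariant under $(u,p)\mapsto(-u,-p)$, and zero for $u\notin U$. If the integrand
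\begin{equation}\label{Wprime}
W'(y,p)=(1-\kappa)W(y,p)+\frac\kappa2\big(W(y,p+v)+W(y,p-v)\big)
\end{equation}
is good, then $W$ is good.
\end{lemma}

\begin{proof}
Suppose that $W'(y,\nabla f)$ is stably singular. Put $x(y)=\kappa(y,\nabla f(y))$ and $M=1+\max_y|\nabla f(y)|$. We first approximate the three-point average (\ref{Wprime}) by a martingale with small steps. Then we realize each step by an oscillation of the gradient.

\emph{Step 1.} For $q\in u^\perp$ with $|q|\leq M$ and for $s\in[-1,1]$, let
$$Z_0(y,q,s)=W(y,q+sv(y)).$$
Consider the functions
$$\beta_1(y,s)=|s|(1-|s|),\qquad\beta_2(y,s)=(x(y)^2-s^2)_+.$$
For $\beta\in\{\beta_1,\beta_2\}$ and $0<\epsilon\leq\frac12$, define an operator acting in the variable $s$ by
$$\M_\beta Z(s)=\frac1{2\pi}\int_0^{2\pi}Z\big(s+\epsilon\beta(y,s)\cos\sigma\big)\,d\sigma.$$
Given $J$, let $Z_j=\M_{\beta_1}Z_{j-1}$ for $1\leq j\leq J$, and $Z_j=\M_{\beta_2}Z_{j-1}$ for $J<j\leq2J$.

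Since $\beta$ is $2$-Lipschitz in $s$, the maps $s\mapsto s+\epsilon\beta\cos\sigma$ are non-decreasing. They fix the zeros of $\beta$, which include $\pm1$, and their mean over $\sigma$ is the identity. Hence $\M_\beta$ does not increase Lipschitz constants in $s$. It follows that all $Z_j$ share with $Z_0$ a positive lower bound, an upper bound for $|\cdot|_r$, and a Lipschitz constant $L$ in each of $s$ and $q$. None of these depends on $\epsilon$ or $J$. We may therefore fix $\epsilon$, independently of $J$, so that at every step
\begin{equation}\label{small}
\left|\frac{Z_{j-1}(y,q,s+\epsilon\beta\cos\sigma)}{Z_j(y,q,s)}-1\right|_r\leq CL\epsilon\leq\frac1{4C_0}.
\end{equation}
Also, for $u\in U$ every $Z_j$ equals $1$ at $\theta=e(u)$.

Consider an interval $[s_-,s_+]$ on which $\beta=(s-s_-)(s_+-s)$. There we have $\M_\beta\beta=\beta-\frac{\epsilon^2}2\beta^2$. By Jensen's inequality, $\eta_j=\M_\beta^j\beta$ satisfies $\eta_{j+1}\leq\eta_j-\frac{\epsilon^2}2\eta_j^2$, so $\eta_J\leq2/(\epsilon^2J)$. An $L$-Lipschitz function $Z$ differs by at most $2L\sqrt\beta$ from the affine function which agrees with it at $s_\pm$, and $\M_\beta$ preserves affine functions. Thus $\M_\beta^JZ$ differs from this affine function by at most $2L\sqrt{\eta_J}$.

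We apply this to $\beta_1$ on $[-1,0]$ and $[0,1]$, and then to $\beta_2$ on $[-x,x]$. As $J\to\infty$ we get, uniformly in $y$ and $q$,
$$Z_{2J}(y,q,0)\to(1-x)Z_0(y,q,0)+\frac x2\big(Z_0(y,q,1)+Z_0(y,q,-1)\big).$$
For $q=\nabla f$ the limit is $W'(y,\nabla f)$. By openness, we can fix $J$ so that $Z_{2J}(y,\nabla f,0)$ is stably singular.

\emph{Step 2.} We prove the following by downward induction on $j$. There are a smooth even $f_j$ and a continuous even $s_j(y)\in[-1,1]$, vanishing for $u\notin U$, such that $q_j=\nabla f_j-s_jv$ satisfies $|q_j|<M$ and the family $Z_j(y,q_j,s_j)$ is stably singular. For $j=2J$ we take $f$ and $0$.

Assume the statement for some $j\geq1$, and let $Z_j=\M_\beta Z_{j-1}$. The function $\alpha(y)=\epsilon\beta(y,s_j(y))$ is continuous and even, and it vanishes for $u\notin U$. Choose smooth even functions $\alpha_k$ which converge uniformly to $\alpha\tau/|\nabla\varphi|$ (defined as zero outside $U$), so slowly that $\max|\nabla\alpha_k|=o(k)$. Set
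$$f^k=f_j+\frac{\alpha_k}k\sin k\varphi,\qquad s^k=s_j+\alpha\cos k\varphi,\qquad q^k=\nabla f^k-s^kv.$$
Then $s^k$ takes values in $[-1,1]$ and vanishes for $u\notin U$, and $q^k\to q_j$ uniformly. We apply Lemma \ref{osc} with
$$w=Z_j(y,q_j,s_j),\qquad\Omega=Z_{j-1}(y,q_j,s_j+\alpha\cos\sigma),\qquad w^k=Z_{j-1}(y,q^k,s^k).$$
Condition (a) holds because $\alpha=0$ outside $U$. Both sides of (b) equal $1$, and (c) is (\ref{small}). So for large $k$ we may take $f_{j-1}=f^k$ and $s_{j-1}=s^k$.

For $j=0$ we conclude that $Z_0(y,q_0,s_0)=W(y,\nabla f_0)$ is stably singular.
\end{proof}

\subsection{Proof of Theorem \ref{gauss}}
We write $\varphi_z$, $U_z$, $e_z$ for the objects in (\ref{phase}).

\begin{lemma}\label{mixture}
There is a stably singular family of the form
$$c_0+\sum_{i=1}^Mc_i(y)\,E\big(\tau(y)e_{z_i}(u)\big),$$
where $c_0$ is a positive constant, $z_i\in\sfe$, the functions $\tau\geq1$ and $c_i\geq0$ are continuous and even, and $c_i=0$ for $u\notin U_{z_i}$.
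\end{lemma}

\begin{proof}
Let $w$ be a smooth stably singular family. For $\theta\in S_u$, the number $I(\tau)=\int_{S_u}E(\tau v)(\theta)\,dv$ depends only on $\tau\geq0$, and it increases strictly to infinity. Consider
$$w^\tau(y)=\frac1{I(\tau)}\int_{S_u}w(y;v)\,E(\tau v)\,dv.$$
On $S_u$, this is the convolution of the even function $w(y)$ with a probability kernel which concentrates at $v=\pm\theta$ as $\tau\to\infty$. The convolution commutes with rotations of $S_u$. Therefore $w^\tau(y)\to w(y)$ in $C^r(S_u)$, uniformly in $y$.

For a small constant $\delta>0$, define $\tau(y)$ by $w^{\tau(y)}(y;0)=\delta w(y;0)$, that is, by
$$I(\tau(y))=\frac1{\delta w(y;0)}\int_{S_u}w(y;v)\,dv.$$
Then $\tau(y)\to\infty$ uniformly as $\delta\to0$. If we divide the values of $w^{\tau(y)}(y)$ at $\theta=0$ by $\delta$, the resulting families converge to $w$. By Lemma \ref{stable}, we can fix $\delta$ so that $\tau\geq1$ and $w^{\tau(y)}(y)$ is stably singular.

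By rotation invariance, there is a constant $c>0$ depending only on $n$ such that
$$w^{\tau(y)}(y)=\frac c{I(\tau(y))}\int_{\sfe}\big(|\nabla\varphi_z(u)|-\tfrac12\big)_+\,w(y;e_z(u))\,E\big(\tau(y)e_z(u)\big)\,dz.$$
The expression under the integral is taken to be zero for $u\notin U_z$. It is a continuous function of $z$ with values in the space of families. It remains to take a sufficiently fine Riemann sum and to add a small $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
In the notation of Lemma \ref{mixture}, let $e_i=e_{z_i}$, $U_i=U_{z_i}$ and $\Sigma_i=c_0+\sum_{1\le j\leq i}c_jE(\tau e_j)$. We write $\sim$ for equality up to a positive factor independent of $\theta$. We shall construct integrands $W_0=E,W_1,\dots,W_M$ such that
\begin{equation}\label{ind}
W_i(y,0)\sim\Sigma_i(y),\qquad W_i(y,p)\sim E(p)\quad\text{for }|p|\geq1,
\end{equation}
and such that $W_{i-1}$ is good whenever $W_i$ is good. This will finish the proof, because $W_M$ is good, with $f=0$.

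Clearly $W_0$ satisfies (\ref{ind}). Given $W_{i-1}$, let $W$ be its quotient by the positive function
$$1-|e_i|+|e_i|\,W_{i-1}(y,p;e_i/|e_i|),$$
understood as $1$ where $e_i=0$. Then $W$ is an integrand, $W\sim W_{i-1}$, and $W(y,p;e_i)=1$ on $U_i$. Put
$$\kappa(y,p)=(1-|p|)_+\,\frac{c_i(y)\,e^{\tau(y)^2/2}}{\Sigma_i(y;e_i(u))}\quad\text{for }u\in U_i,$$
and $\kappa=0$ otherwise. Let $W_i$ be the integrand (\ref{Wprime}) with $z=z_i$. By Lemma \ref{split}, if $W_i$ is good then so is $W_{i-1}$.

If $|p|\geq1$ or $u\notin U_i$, then $\kappa=0$, and (\ref{ind}) is inherited from $W_{i-1}$. Let $u\in U_i$ and $p=0$. Since $\tau\geq1$, we have
$$W(y,0)=\frac{\Sigma_{i-1}(y)}{\Sigma_{i-1}(y;e_i)},\qquad W(y,\pm\tau e_i)=e^{-\tau^2/2}E(\tau e_i),\qquad1-\kappa=\frac{\Sigma_{i-1}(y;e_i)}{\Sigma_i(y;e_i)}.$$
Hence $W_i(y,0)=\Sigma_i(y)/\Sigma_i(y;e_i)$, as required.
\end{proof}

\section{Failure of Aleksandrov's theorem}

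\subsection{Large bodies}
Fix $f$ as in Theorem \ref{gauss}, and put
$$\delta=(RV'(R))^{-1/2},\qquad h_t(u)=R\big(1+\delta f(t,u)\big).$$
By (\ref{V}), $\delta\to0$ as $R\to\infty$. So $h_t/R\to1$ in $C^\infty_e$, uniformly for $t$ in a neighborhood of $D$. In particular, $h_t\in\mathcal H$ for large $R$.

\begin{lemma}\label{large}
For all sufficiently large $R$, the family $w_{h_t}$ defined by (\ref{wh}) is stably singular.
\end{lemma}

\begin{proof}
Let $\Phi(s)=V(R\sqrt s)$ for $s\in[\frac12,2]$. Then $\Phi'(1)=1/(2\delta^2)$. Condition (\ref{V}) with $j=2$ shows that $V'(\rho)=O(V'(R))$ on $[R/2,2R]$. Hence $\Phi^{(j)}=O(\delta^{-2})$ for every $j\geq1$.

Put $s=|x_{h_t}(u)|^2/R^2=1+O(\delta)$, and let $\Psi(q)=\Phi(s)-\Phi(s-\delta^2q)$. For bounded $q$ we have
$$\Psi(0)=0,\qquad\Psi'(q)=\tfrac12+O(\delta),\qquad\Psi^{(j)}(q)=O(\delta^2)\quad(j\geq2).$$
For $\theta\in S_u$, the squared length of $x_{h_t}-\langle\nabla h_t,\theta\rangle\theta$ is $R^2(s-\delta^2\langle\nabla f,\theta\rangle^2)$. Therefore
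$$\frac{R\,w_{h_t}(u,\theta)}{w_{h_t}(u,0)}=\langle RQ_{h_t}^{-1}\theta,\theta\rangle\,\exp\Psi\big(\langle\nabla f,\theta\rangle^2\big).$$
Since $RQ_{h_t}^{-1}=I+O(\delta)$, the right hand side tends to $E(\nabla f)$ in $C^r(S_u)$, uniformly in $(t,u)$. Thus the two operations of Lemma \ref{stable} turn $w_{h_t}$ into a family which equals $1$ at $\theta=0$ and converges to $E(\nabla f)$. The claim follows by openness.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
\begin{proof}
Fix a large $R$. By Lemma \ref{large}, we may apply Proposition \ref{NM} of the Appendix with each of the vectors $\xi_1,\dots,\xi_m$. For $t\in D$ and small $\epsilon$ we obtain $\phi^i(t,\epsilon)\in C_e^\infty$ and $\lambda^i(t,\epsilon)\in\R^N$, smooth in $(t,\epsilon)$ and zero at $\epsilon=0$, such that
\begin{equation}\label{final}
G(h_t+\phi^i)-G(h_t)=\sum_{j=1}^N\lambda^i_j\,\Rad b_j,\qquad\mu(K_{h_t+\phi^i})=\mu(K_{h_t})+i\epsilon.
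\end{equation}
Moreover, the map $\lambda=(\lambda^1,\dots,\lambda^m)$ satisfies
$$\lambda(t,\epsilon)=\epsilon\Lambda(w_{h_t})+O(\epsilon^2),$$
uniformly in $t\in D$. Hence for small $\epsilon>0$ we have $\langle\lambda(t,\epsilon),t\rangle>0$ on $\partial D$. By Brouwer's theorem, there is $t\in D$ with $\lambda(t,\epsilon)=0$.

For this $t$, let $K_0=K_{h_t}$ and $K_i=K_{h_t+\phi^i(t,\epsilon)}$. By (\ref{final}), these bodies have the same projection data and strictly increasing measures. Taking $\epsilon$ small enough in terms of $R$, we ensure that the support functions of $R^{-1}K_i$ tend to $1$ in $C_e^\infty$. By Subsection \ref{zon}, all the $K_i$ are then projection bodies for large $R$.
\end{proof}

\begin{remark}
There are no such examples close to a \emph{fixed} ball. Indeed, by (\ref{var}) we have $G(h')-G(h)=T_w(h'-h)$ with $w=\int_0^1w_{(1-s)h+sh'}\,ds$. If $h$ and $h'$ are sufficiently $C^2$-close to a given constant, then $w(u,\cdot)$ is uniformly close in $C^r(S_u)$ to a positive constant. By Lemma \ref{calc}(i), $T_w$ is then injective.
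\end{remark}

\section{Shephard's problem for log-concave measures}

In this section $\mu$ and $g$ are as in Theorem \ref{positive}. For symmetric convex bodies $K$ and $L$, the mixed measure $\mu_1(K,L)$ is the right derivative of $\mu(K+\epsilon L)$ at $\epsilon=0$. We use two facts from \cite[Lemma 3.3 and Corollary 3.11]{L}:
\begin{equation}\label{mixed}
\mu_1(K,L)=\int_{\partial K}h_L(\nu_K(x))\,g(x)\,dx,
\end{equation}
\begin{equation}\label{mink}
\mu_1(K,L)\geq\mu_1(K,K)+\mu(K)\log\frac{\mu(L)}{\mu(K)}.
\end{equation}
Inequality (\ref{compare}) below is also taken from \cite[Lemma 6.1]{L}. The additional idea is to read it, together with (\ref{mink}), as a differential inequality in $t$ whose initial condition is supplied by Lebesgue measure.

\begin{proof}[Proof of Theorem \ref{positive}]
Integrate the hypothesis in $\theta$ against the generating measure of $L$. By (\ref{mixed}),
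\begin{equation}\label{compare}
\mu_1(tK,L)\leq\mu_1(tL,L),\qquad0<t\leq1.
\end{equation}
Divide by $ng(0)t^{n-1}$ and let $t\to0$. This gives $V_1(K,L)\leq|L|$, where $V_1$ is the first mixed volume. Minkowski's first inequality states that $V_1(K,L)\geq|K|^{(n-1)/n}|L|^{1/n}$, with equality only for homothetic bodies. So either $K=L$, or $|K|<|L|$.

Suppose that $|K|<|L|$, and let $a(t)=\mu(tK)$ and $b(t)=\mu(tL)$. These functions are positive and continuously differentiable, with $a'=\mu_1(tK,K)$ and $b'=\mu_1(tL,L)$. For small $t$ we have $b>a$. By (\ref{compare}), and by (\ref{mink}) for the bodies $tK$ and $tL$,
$$tb'\geq\mu_1(tK,tL)\geq ta'+a\log\frac ba.$$
Hence $b-a$ increases as long as it is positive. It follows that $b(1)>a(1)$.

Now let $n\geq3$. By \cite{P} and \cite{Sc} there are symmetric convex bodies with $|K|>|L|$ and $|K|\theta^\perp|\leq|L|\theta^\perp|$ for all $\theta$. After shrinking $K$ slightly, all these inequalities are strict. As $s\to0$, uniformly in $\theta$ and $t\in(0,1]$,
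$$p_{\mu,sK}(\theta,t)=(1+o(1))\,ng(0)(st)^{n-1}|K|\theta^\perp|,\qquad\mu(sK)=(1+o(1))\,g(0)s^n|K|,$$
and similarly for $L$. So $sK$ and $sL$ form a counterexample for small $s$.
\end{proof}

\appendix
\section{Appendix}

The map $G$ loses derivatives, so we use the Nash--Moser theorem in the following form (Hamilton \cite[Theorems II.3.1.1 and III.1.1.1]{H}). \emph{Let $\mathcal P$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. If its derivative is bijective at every point, and the inverses form a continuous tame family, then $\mathcal P$ is locally invertible and its local inverses are smooth.} The space $C_e^\infty$ of smooth functions on the projective space is tame.

Below, $\|w\|_{C^k}$ is the norm of $w$ on the manifold $\{(u,\theta):\theta\in S_u\}$, with derivatives in both variables.

\begin{lemma}\label{tame}
Let $w$ be a smooth weight, and let $\ell_1,\dots,\ell_N\in C_e^\infty$. Suppose that $\|w\|_{C^r}\leq M$, that $\|\ell_j\|_{C^1}\leq M$, and that
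\begin{equation}\label{apriori}
\|\psi\|_0\leq M\Big(\|A_w\psi\|_0+\sum_j\Big|\int\ell_j\psi\Big|\Big)\qquad\text{for all }\psi\in L_e^2.
\end{equation}
If $\psi\in L^2_e$ and $F=A_w\psi$ is smooth, then $\psi$ is smooth, and for every integer $k\geq 0$
$$\|\psi\|_k\leq C(k,M)\big(\|F\|_k+(1+\|w\|_{C^{r+k}})\|\psi\|_0\big).$$
\end{lemma}

\begin{proof}
Rotations act on weights through both variables, and they commute with $\Rad$. So an infinitesimal rotation $X$ satisfies $XA_w=A_wX+A_{Xw}$. In particular, $A_w$ preserves every $H_e^k$.

Let $\rho_s$ be the flow of $X$. We have
$$A_w(\rho_s\psi-\psi)=\rho_sF-F-A_{\rho_sw-w}\,\rho_s\psi.$$
If $F\in H^1_e$, then (\ref{apriori}) and Lemma \ref{calc}(i) show that $\|\rho_s\psi-\psi\|_0=O(s)$. Hence $\psi\in H_e^1$. Repeating this for the derivatives of $\psi$, we see that $\psi$ is smooth.

Now apply (\ref{apriori}) to $X_1\cdots X_k\psi$, moving one derivative onto $\ell_j$ in the integrals. The Leibniz rule gives
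$$\|\psi\|_k\leq C\Big(\|F\|_k+\|\psi\|_{k-1}+\sum_{j=1}^k\|w\|_{C^{r+j}}\|\psi\|_{k-j}\Big).$$
The estimate follows by induction on $k$. Here we use $\|F\|_0\leq C\|\psi\|_0$ and the standard interpolation inequalities
$$\|w\|_{C^{r+j}}\|w\|_{C^{r+k-j}}\leq C\|w\|_{C^r}\|w\|_{C^{r+k}},$$
\[\|w\|_{C^{r+j}}\|F\|_{k-j}\leq C\big(\|w\|_{C^r}\|F\|_k+\|w\|_{C^{r+k}}\|F\|_0\big).\qedhere\]
\end{proof}

\begin{proposition}\label{NM}
Let $h_t\in\mathcal H$ depend smoothly on $t$ in a neighborhood of $D$, and let $\A_{w_{h_t}}$ be invertible for all $t\in D$. Let $\xi\in\R^N$ have first coordinate $\xi^{(1)}$. Then there are smooth maps $\phi(t,\epsilon)\in C_e^\infty$ and $\lambda(t,\epsilon)\in\R^N$, defined for $t\in D$ and small $|\epsilon|$ and vanishing at $\epsilon=0$, such that $h_t+\phi\in\mathcal H$,
$$G(h_t+\phi)-G(h_t)=\sum_j\lambda_j\Rad b_j,\qquad\mu(K_{h_t+\phi})-\mu(K_{h_t})=\epsilon\xi^{(1)},$$
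and $\partial_\epsilon(\phi,\lambda)|_{\epsilon=0}=\A_{w_{h_t}}^{-1}(0,\xi)$.
\end{proposition}

\begin{proof}
Consider the map
$$\mathcal P(t,\phi,\lambda)=\Big(t,\ \Rad^{-1}\big(G(h_t+\phi)-G(h_t)\big)-\sum_j\lambda_jb_j,\ (\pi_1,\dots,\pi_N)\Big),$$
where $\pi_1=\mu(K_{h_t+\phi})-\mu(K_{h_t})$, and $\pi_j=\int a_j\phi\,w_{h_t}(u,0)\,du$ for $j\geq2$.

For every integer $k\geq 0$, the function $x\mapsto\int_0^1s^kg(sx)\,ds$ is smooth away from the origin. By (\ref{meas}), applied in $\R^n$ and in $\theta^\perp$, both $\mu(K_h)$ and $G(h)$ are therefore obtained by applying a smooth function to the $2$-jet of $h$ and integrating over $\sfe$ or over the spheres $S_\theta$. These operations and $\Rad^{-1}$ are smooth and tame, and so is $\mathcal P$.

The derivative of $\mathcal P$ is block triangular. One diagonal block is the identity in $t$. By (\ref{var}), the other one is
$$\mathcal L(\psi,\lambda')=\Big(A_{w_h}\psi-\sum_j\lambda'_jb_j,\ \Big(\int\ell_j\psi\Big)_{j=1}^N\Big),$$
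where $h=h_t+\phi$, $\ell_1=w_h(\cdot,0)$, and $\ell_j=a_jw_{h_t}(\cdot,0)$ for $j\geq2$. Since $a_1=1$, we have $\mathcal L=\A_{w_{h_t}}$ at $\phi=0$.

By Lemma \ref{calc}(i), $\mathcal L$ has a uniformly bounded inverse on $L^2_e\times\R^N$ when $t$ is near $D$ and $\phi$ is small in $C^{r+2}$. This gives (\ref{apriori}). We also have $\|w_h\|_{C^{r+k}}\leq C_k(1+\|\phi\|_{C^{r+k+2}})$. So Lemma \ref{tame} shows that $\mathcal L$ is bijective on $C_e^\infty\times\R^N$, and that its inverse satisfies tame estimates. These estimates and the identity $\mathcal L_1^{-1}-\mathcal L_2^{-1}=\mathcal L_1^{-1}(\mathcal L_2-\mathcal L_1)\mathcal L_2^{-1}$ imply that the family of inverses is continuous.

By the Nash--Moser theorem, $\mathcal P$ is a local diffeomorphism at each point of the compact set $D\times\{(0,0)\}$. It is injective on this set, because $\mathcal P(t,0,0)=(t,0,0)$. Hence it is a diffeomorphism of a neighborhood of this set onto an open set. We define $\phi$ and $\lambda$ by $(t,\phi,\lambda)=\mathcal P^{-1}(t,0,\epsilon\xi)$.
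\end{proof}

\end{document}
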